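\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{introtheorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{applemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Lattice Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Ah}{\widehat{A}}
\newcommand{\Rh}{\widehat{R}}
\newcommand{\Db}{\mathrm{D}^{\mathrm{b}}}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
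\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Num}{Num}
\DeclareMathOperator{\coker}{coker}

\begin{document}

\title{On O'Grady's filtration for an abelian surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the conjecture of Mongardi, Pacienza and Pertusi on the second Chern class of a simple bundle on an abelian surface, in a sharper form which applies to complexes. We deduce Voisin's conjecture on rational equivalence orbits for the Albanese fibres of moduli spaces of stable objects on an abelian surface, and for all projective hyper-K\"ahler varieties of Kummer type with Picard number at least four.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

In this article we bound the number of points needed to write the second Chern class of a sheaf on an abelian surface up to rational equivalence. We then use the bound to compute the dimension of the rational equivalence orbits on the associated hyper-K\"ahler varieties.

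\medskip

Ideal sheaves show what to expect. Let $A$ be a complex abelian surface with origin $o$, and let $\iota$ be multiplication by $-1$. For $\xi\in\CH_0(A)_\Q$ put
\[z(\xi)=\tfrac12(\xi+\iota_*\xi)-\deg(\xi)\,[o].\]
This is the component of $\xi$ in the Albanese kernel. \emph{O'Grady's filtration} on that kernel consists of the subsets
\[S_d=\{z(x_1)+\dots+z(x_d)\mid x_1,\dots,x_d\in A\},\qquad S_0=\{0\}.\]
For $E\in\Db(A)$ we write
\[z(E)=z(\ch_2E),\qquad e(E)=\tfrac12\dim\Ext^1(E,E).\]
If $E$ is the ideal sheaf of $k\geq1$ points, twisted by a line bundle of degree zero, then $e(E)=k+1$. Each point contributes one term to $z(E)$ and so does the line bundle, whence $z(E)\in S_{k+1}$. One term disappears when the line bundle is trivial, and a second one when, in addition, the points add up to zero.

Our first result says that this count is valid in general. We call a cycle class \emph{symmetric} if it is fixed by $\iota$, and write $v(E)$ for the Mukai vector.

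\begin{introtheorem}\label{IntroChern}
Let $A$ be a complex abelian surface and $E\in\Db(A)$. Then:
\begin{enumerate}
\item $z(E)\in S_{e(E)}$;
\item if $E$ has non-zero rank and $c_1(E)$ is symmetric, then $z(E)\in S_{e(E)-1}$;
\item if $v(E)^2\neq0$ and $\ch(E)$ is symmetric, then $z(E)\in S_{e(E)-2}$.
\end{enumerate}
\end{introtheorem}

For simple vector bundles, (2) is the conjecture of Mongardi, Pacienza and Pertusi \cite[Conjecture 1.2]{MPP}.

Let now $X$ be a projective hyper-K\"ahler variety of dimension $2n$. The \emph{orbit} $O_x$ of $x\in X$ is the set of points rationally equivalent to $x$. Voisin \cite[Conjecture 0.4]{Vo16} conjectures that
\begin{equation}\label{Voisin}\tag{V}
\dim\{x\in X\mid \dim O_x\geq j\}=2n-j\qquad\text{for }0\leq j\leq n.
\end{equation}
Equivalently, $X$ should contain, for every such $j$, an algebraically coisotropic subvariety of codimension $j$ with constant cycle fibres.

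\begin{introtheorem}\label{IntroOrbits}
Let $v$ be a primitive Mukai vector on $A$ with $v^2=2n+2\geq6$, and let $\sigma$ be a $v$-generic stability condition. Let $K$ be a fibre of the Albanese map of the moduli space $M_\sigma(v)$, chosen so that its points have symmetric Chern character. Then $z(K)=S_n$, and for all $E\in K$ and $0\leq i\leq n$
\[\dim O_E\geq n-i\quad\Longleftrightarrow\quad z(E)\in S_i.\]
Moreover, \eqref{Voisin} holds for $K$.
\end{introtheorem}

Both theorems extend to twisted abelian surfaces under an assumption on the Mukai lattice, which is automatic in Picard number at least three. This has a consequence in which no moduli space is mentioned.

\begin{introtheorem}\label{IntroPicard}
Voisin's conjecture \eqref{Voisin} holds for every projective hyper-K\"ahler variety of generalized Kummer type with Picard number at least $4$.
\end{introtheorem}

Theorem \ref{IntroOrbits} implies that Voisin's filtration on $\CH_0(K)$ coincides with the filtration of Shen--Yin--Zhao type. Chen, Li and Zhang \cite[\S1.3 and \S7]{CLZ} conjecture this for all twisted abelian surfaces. We obtain it when the Brauer class is trivial, and for any Brauer class when $A$ has Picard number at least three. We do not settle all the remaining twisted cases; see Remark \ref{limits}.

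\medskip

For K3 surfaces the analogue of Theorem \ref{IntroChern} was conjectured by O'Grady \cite{OG}, following work of Huybrechts \cite{Hu}. It was proved by Voisin \cite{Vo15} for simple bundles and by Shen, Yin and Zhao \cite{SYZ} for complexes. The comparison of the two filtrations is due to Li and Zhang \cite{LZ}, and twisted K3 surfaces are treated in \cite{CLZZ}.

Less was known for abelian surfaces. For a simple bundle $F$ of rank $r\geq2$, the bound of \cite[Theorem 5.2]{MPP} is $e(F)+r(r-2)$, where $e(F)-1$ is conjectured. The same paper constructs coisotropic subvarieties in Albanese fibres assuming the conjecture. Lin \cite{Lin} constructed them in the generalized Kummer varieties $K_n(A)$, and in \cite{CLZ} the equality of the filtrations is proved for $K_3(A)$.

\medskip

Our proof rests on Voisin's criterion: a zero-cycle of degree $k$ which moves in an $m$-dimensional family with constant $z$ lies in $S_{k-m}$. On a K3 surface she applies it to the degeneracy loci of maps $\cO^{r-1}\to F$. On an abelian surface there are too few such maps, because $\cO$ is not rigid. We replace $\cO^N$ by a sum of $N$ \emph{distinct} line bundles, and let each of them move along a curve in $\Pic^0(A)$ on which $c_1^2$ vanishes in the Chow group. The two units gained in Theorem \ref{IntroChern}(3) come from a surface in $A\times\Pic^0(A)$ whose action on $E$ preserves $z(E)$.

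To organize the count, we attach to an $m$-dimensional family of objects with constant $z$ its \emph{defect} $e-m$. The main step shows that taking the cone of a general map from such a sum does not increase the defect. This step applies to arbitrary complexes, simple or not. By repeating it we pass from complexes to bundles, and from bundles to line bundles on curves, where the Riemann--Roch theorem produces the zero-cycles needed for the criterion.

\medskip

Section \ref{notations} fixes notation and lists the results that we quote. Section \ref{criterion} proves the form of Voisin's criterion that we need. In Section \ref{main} we introduce the defect and state the main theorem, which concerns families. Section \ref{special} treats sheaves supported on smooth curves, and Section \ref{proof} reduces the general case to this one. The three theorems above are deduced in Section \ref{consequences}. Appendix \ref{lattices} contains a lemma on lattices which is needed for twisted surfaces.

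\section{Notations and Generalities}\label{notations}

We work over $\C$. Varieties are irreducible, and Chow groups have rational coefficients unless we say otherwise. The locus where a family of cycles has a given class is a countable union of closed subsets. The dimension of such a union is the largest dimension of its members.

We fix an abelian surface $A$ and a symmetric ample line bundle $H$ on it. Translation by $x$ is denoted $t_x$. For $y\in\Ah=\Pic^0(A)$ we write $P_y$ for the line bundle and again $y$ for its class in $\CH^1(A)$.

\subsection{Cycles on $A$}

We use the following results of Bloch \cite{Bl} and Beauville \cite{Be}.
\begin{itemize}
\item The antisymmetric part of $\CH^1(A)$ is $\Ah\otimes\Q$, and the symmetric part maps isomorphically to $\NS(A)\otimes\Q$.
\item The map $x\mapsto[x]^-=\frac12([x]-[-x])$ identifies $A\otimes\Q$ with the antisymmetric part of $\CH_0(A)$.
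\item The space $T(A)$ of symmetric zero-cycles of degree zero is the Albanese kernel. Translations act trivially on it.
\item The map $z:A\to T(A)$ is quadratic: $z(x)=\beta(x,x)$ for a symmetric bi-additive map $\beta$. In particular it is invariant under translation by torsion points.
\item The product of two symmetric divisor classes is a multiple of $[o]$.
\end{itemize}
Thus $[x]=[o]+[x]^-+z(x)$, and $z(l\cdot l')=0$ as soon as one of the divisor classes $l,l'$ is symmetric. For $y\in\Ah$ we put $q(y)=y^2/2\in T(A)$.

\begin{lemma}\label{translate}
Let $l\in\CH^1(A)$ be symmetric, with self-intersection number $(l^2)$, and let $D^l_x=t_{x*}l-l$. Then $D^l_x$ is additive in $x$, and
\[l\cdot D^l_x=\tfrac12(l^2)[x]^-,\qquad (D^l_x)^2=(l^2)\,z(x).\]
\end{lemma}
\begin{proof}
Additivity is the theorem of the square. From $(t_{x*}l)^2=(l^2)[x]$ we get $2\,l\cdot D^l_x+(D^l_x)^2=(l^2)([x]^-+z(x))$. Now compare antisymmetric and symmetric parts.
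\end{proof}

\begin{lemma}\label{curves}
There is an ample curve $R\subset A$, possibly reducible, on which $z$ vanishes. There is an irreducible curve $\Rh\subset\Ah$ on which $q$ vanishes.
\end{lemma}
\begin{proof}
Choose an isogeny $A'\to A$ with $A'$ principally polarized. A suitable theta divisor of $A'$ is either a genus two curve embedded by means of a Weierstrass point, or a union of two elliptic subgroups. Its points satisfy $[x]+[-x]=2[o]$. Let $R$ be its image in $A$. By Lemma \ref{translate}, we may take for $\Rh$ the image of a component of $R$ under the isogeny $u\mapsto D^H_u$.
\end{proof}

We fix these curves, and an irreducible component $R_0$ of $R$.

\begin{lemma}[O'Grady]\label{cone}
We have $S_d\subset S_{d+1}$ and $\Q\cdot S_d= S_d$.
\end{lemma}
\begin{proof}
The inclusion holds because $z(o)=0$. For the equality we may assume $d=1$, and we follow \cite{OG}. Let $Y$ be the Kummer K3 surface of $A$ and $o_Y$ the common class of the points on its rational curves \cite{BV}. The quotient correspondence gives a linear map $\CH_0(Y)\to\CH_0(A)$ which sends the set $\{[p]-o_Y\mid p\in Y\}$ onto $S_1$. Every $p\in Y$ is in the image of a non-constant map $f:C\to Y$ from a smooth curve of genus one. As $Y$ has an ample divisor with rational components, we can choose the origin of $C$ so that $[f(0)]=o_Y$. Then $u\mapsto[f(u)]-o_Y$ is a homomorphism from a divisible group to a $\Q$-vector space, so its image is a $\Q$-subspace.
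\end{proof}

\begin{remark}
Diagonalizing the form $\sum u_j^2$ on the hyperplane $\sum u_j=0$ of $\Q^{d+1}$, one sees that $S_d$ is also the set of classes $[x_0]+\dots+[x_d]-(d+1)[o]$ with $x_0+\dots+x_d=0$ in $A$.
\end{remark}

\subsection{Twisted sheaves}\label{twisted}

A reader interested only in Theorems \ref{IntroChern} and \ref{IntroOrbits} may take $\alpha=0$, $\cA=\cO_A$ and $s=c=1$ in what follows.

Let $\alpha$ be a Brauer class on $A$. It comes from a torsion class in $H^2(\pi_1A,\C^*)$, hence from an irreducible projective representation $\pi_1A\to\mathrm{PGL}_s(\C)$ with finite image. Let $\cA$ be the associated flat bundle of matrix algebras. By Schur's lemma
\[\cA\cong\bigoplus_{y\in\Xi}P_y\]
as an $\cO_A$-module, for a subgroup $\Xi\subset\Ah$ of order $s^2$. We write $\Db(A,\alpha)$ for the bounded derived category of coherent $\cA$-modules. Its Serre functor is $[2]$. The pairing on $\Ext^1(E,E)$ is symplectic, so $e(E)=\frac12\dim\Ext^1(E,E)$ is an integer. A \emph{bundle} is an $\cA$-module which is locally free over $\cO_A$.

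We define $\ch(E)\in\CH^*(A)$ as $1/s$ times the Chern character of the underlying complex of $\cO_A$-modules, and put $z(E)=z(\ch_2E)$. The numerical class $v(E)=(r,l,\chi)$ of $\ch(E)$ is the \emph{Mukai vector}, and the integer $r$ is the \emph{rank}. For example, $\cA$ has rank $s$. We represent $l$ by a symmetric class. The Mukai vectors form an even lattice $\Num(A,\alpha)$ for the form
\[v(E)^2=(l^2)-2r\chi=-\chi(E,E).\]
It has signature $(2,\rho(A))$, where $\rho$ denotes the Picard number. It is a primitive sublattice of the twisted Mukai lattice, which is unimodular of rank $8$ \cite{Yo06}.

Fix a positive multiple $c$ of $s$ such that $c\cdot\pi_1A$ lies in the kernel of the projective representation. Parallel transport lifts the translations $t_{cx}$ to $\cA$. Hence $A\times\Ah$ acts on $\Db(A,\alpha)$ by
\[(x,y)\cdot E=t_{cx*}E\otimes P_y .\]

\begin{assumption}\label{assumption}
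The lattice $\Num(A,\alpha)$ is generated by its vectors of square $0$ and $2$.
\end{assumption}

By Lemma \ref{generation}, this holds if $\alpha=0$ or if $\rho(A)\geq3$.

\subsection{Moduli spaces}

Stability conditions are Bridgeland's. Gieseker moduli spaces occur as a special case. The following is due to Yoshioka and Minamide--Yanagida--Yoshioka \cite{Yo01,Yo06,MYY,Yo16}; see also \cite[\S6]{CLZ}.

\begin{theorem}\label{moduli}
Let $v\in\Num(A,\alpha)$ be primitive with $v^2\geq0$ and let $\sigma$ be $v$-generic.
\begin{enumerate}
\item The moduli space $M=M_\sigma(v)$ is a non-empty smooth projective variety of dimension $v^2+2$. Its points $E$ satisfy $2e(E)=v^2+2$.
\item If $v^2=2n+2\geq6$, then each fibre $K$ of the Albanese map of $M$ is a hyper-K\"ahler variety of generalized Kummer type, of dimension $2n$ and Picard number $\rho(A)+1$. The group $A\times\Ah$ permutes the fibres transitively, the stabilizer $G_K$ of $K$ is finite, and $M=(K\times A\times\Ah)/G_K$.
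\end{enumerate}
\end{theorem}

The results quoted in the rest of this section are used only in \S\S\ref{fibres} and \ref{picard}.

\begin{theorem}\label{quoted}
In the situation of Theorem \ref{moduli}(2):
\begin{enumerate}
\item two points of $M$ with the same Chern character in $\CH^*(A)$ have the same class in $\CH_0(M)$;
\item every symplectic automorphism of $K$ acts trivially on $\CH_0(K)$.
\end{enumerate}
\end{theorem}

Part (1) is the criterion of Marian and Zhao \cite{MZ}. It comes from Markman's formula for the diagonal of $M$, for which see \cite{Bu} in the twisted abelian case. Part (2) is \cite[Theorem B]{CLZ}.

\subsection{Orbits}

On a projective hyper-K\"ahler variety the integral group $\CH_0$ is torsion-free by Roitman's theorem \cite{Ro}, so orbits can be computed with rational coefficients. A \emph{constant cycle subvariety} is a subvariety contained in an orbit.

\begin{theorem}[{Voisin \cite[Theorem 1.3]{Vo16}}]\label{upper}
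Let $X$ be a projective hyper-K\"ahler variety of dimension $2n$. The set $\{x\mid\dim O_x\geq j\}$ is a countable union of closed subvarieties of dimension at most $2n-j$. Those of dimension $2n-j$ are algebraically coisotropic, with constant cycle fibres.
\end{theorem}

\section{Subvarieties of $A^k$ with constant class}\label{criterion}

This section proves a weighted form of \cite[Theorem 2.1]{Vo15}, which was adapted to abelian surfaces in \cite[Theorem 1.1]{MPP}.

\subsection{Isotropic subspaces}

\begin{lemma}\label{linear}
Let $V_1,\dots,V_k$ be symplectic planes and let $U\subset\bigoplus V_i$ be an isotropic subspace of dimension $m$. There are a set $I$ of $m$ indices and linear forms $\ell_i\in V_i^\vee$, for $i\in I$, whose restrictions form a basis of $U^\vee$.
\end{lemma}
\begin{proof}
Choose forms $(\ell_i)_{i\in I}$ which are independent on $U$, with $I$ maximal. Let $u\in U$ be killed by all of them. By maximality $u_j=0$ for $j\notin I$. Suppose that $u_i\neq0$ for some $i\in I$. Choose $u'\in U$ with $\ell_i(u')=1$ and $\ell_j(u')=0$ for the other $j\in I$. For those $j$, the vectors $u_j$ and $u'_j$ lie on the same line. Hence $\langle u,u'\rangle=\langle u_i,u'_i\rangle\neq0$, a contradiction. So $u=0$.
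\end{proof}

\subsection{The criterion}

\begin{proposition}\label{orbit}
Let $\lambda_1,\dots,\lambda_k\in\Q^*$, and let $W\subset A^k$ be a closed subvariety of dimension $m$ on which $\sum\lambda_iz(x_i)$ takes a constant value $\zeta$. Then $m\leq k$ and $\zeta\in S_{k-m}$.
\end{proposition}
\begin{proof}
Let $\eta$ be a non-zero holomorphic $2$-form on $A$, and let $p_i:A^k\to A$ be the projections. Since $\iota^*\eta=\eta$, Mumford's theorem \cite{Mu} shows that $\sum\lambda_ip_i^*\eta$ vanishes on the smooth locus of $W$. Apply Lemma \ref{linear} to the tangent space at a smooth point, and let $I$ be the resulting set of $m$ indices.

Let $\omega$ be the translation invariant K\"ahler form in the class of $R$. The form $\bigwedge_{i\in I}p_i^*\omega$ is semipositive on $W$. It is positive at the chosen point, because $\omega\geq\varepsilon\sqrt{-1}\,\ell_i\wedge\bar\ell_i$ for some $\varepsilon>0$. Therefore
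\[W\cdot\prod_{i\in I}p_i^*R>0,\]
and $W$ has a point with $x_i\in R$ for all $i\in I$. At this point $\zeta=\sum_{j\notin I}\lambda_jz(x_j)$. We conclude by Lemma \ref{cone}.
\end{proof}

\section{Main Theorem}\label{main}

\subsection{The defect of a family}

A \emph{family} $(E_b)_{b\in B}$ over a variety $B$ is a perfect complex of $\cA$-modules on $A\times B$, with derived fibres $E_b$.

\begin{definition}
A family is \emph{admissible} if
\begin{enumerate}
\item each isomorphism class occurs for at most countably many $b\in B$, and
\item the class $z(E_b)$ is independent of $b$.
\end{enumerate}
We call this class the \emph{value} of the family. The \emph{defect} is $e(E_b)-\dim B$ for general $b$.
\end{definition}

A single object $E$ is an admissible family of defect $e(E)$.

\begin{theorem}\label{MainThm}
Consider an admissible family in $\Db(A,\alpha)$ with value $\zeta$ and defect $\delta$. Suppose that its rank is divisible by $s$, or that Assumption \ref{assumption} holds. Then $\delta\geq0$ and $\zeta\in S_\delta$.
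\end{theorem}

The proof occupies Sections \ref{special} and \ref{proof}. For $\alpha=0$ we have $s=1$, so there is no condition.

\subsection{First operations on families}

Replacing $B$ by a dense open subset changes neither the value nor the defect, and we will do so freely. The same is true of twisting by a power of $H$. An odd shift changes the signs of the rank and of the value, and preserves the defect.

\begin{lemma}\label{sum}
Let $(E_b)_{b\in B}$ and $(F_{b'})_{b'\in B'}$ be admissible families of bundles. For $\nu\gg0$ the bundles $E_b\oplus(F_{b'}\otimes H^{-\nu})$ form an admissible family over $B\times B'$. Ranks, values and defects add.
\end{lemma}
\begin{proof}
For large $\nu$ all the groups $\Ext^1(F_{b'}\otimes H^{-\nu},E_b)$ vanish, and so do their Serre duals. Hence $e$ is additive. By the Krull--Schmidt theorem a bundle has only finitely many direct summands up to isomorphism, which gives the countability condition.
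\end{proof}

\begin{lemma}\label{action}
Let $v=(r,l,\chi)\in\Num(A,\alpha)$, and consider objects with Mukai vector $v$.
\begin{enumerate}
\item If $r\neq0$ and $\ch_1(E)$ is symmetric, then $(E\otimes P_y)_{y\in\Rh}$ is admissible, with value $z(E)$ and defect $e(E)-1$.
\item If $v^2\neq0$, then for every $E$ there is $g\in A\times\Ah$ such that $\ch(gE)$ is symmetric.
\item Let $v^2\neq0$, and let $(E_b)_{b\in B}$ be admissible of defect $\delta$, with all $\ch(E_b)$ symmetric. There is a surface $\Sigma\subset A\times\Ah$ such that $(gE_b)_{(g,b)\in\Sigma\times B}$ is admissible, with the same value and with defect $\delta-2$.
\end{enumerate}
\end{lemma}
\begin{proof}
If $\ch_1(E)=l$, twisting by $P_y$ adds $ry$ to $\ch_1$ and $l\cdot y+rq(y)$ to $\ch_2$. As $l\cdot y$ is antisymmetric and $q$ vanishes on $\Rh$, this proves (1).

Write $\ch^-$ for the antisymmetric part of $\ch$. An element $g\in A\times\Ah$ fixes $T(A)$ and changes an antisymmetric class by an element of $T(A)$. Hence
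\[\psi(g)=\ch^-(gE)-\ch^-(E)\]
depends only on $g$ and $v$. To compute it we may take $\ch(E)$ to be of the form $r+l+\chi[o]+\zeta$ with $\zeta\in T(A)$. We abbreviate $D_x=D^l_x$.

Suppose that $r\neq0$. Lemma \ref{translate} gives
\begin{align*}
&\exp(-D_x)\cdot t_{rx*}\bigl(r+l+\chi[o]+\zeta\bigr)\\
&\qquad=r+l+\chi\bigl([o]+r[x]^-+r^2z(x)\bigr)+\zeta-l\cdot D_x-\tfrac r2D_x^2\\
&\qquad=r+l+\chi[o]+\zeta-\tfrac{v^2}{2}\bigl([x]^-+rz(x)\bigr).
\end{align*}
Since $cl$ is integral, $x\mapsto D_{cx}=D^{cl}_x$ is a homomorphism $A\to\Ah$. So $g(x,y)=(rx,\,y-D_{cx})$ defines an isogeny of $A\times\Ah$, and
\begin{align*}
\psi(g(x,y))&=ry+l\cdot y-\tfrac{v^2}{2}[cx]^-,\\
z(g(x,y)E)&=\zeta+rq(y)-\tfrac{rc^2v^2}{2}\,z(x).
\end{align*}
We let $\Sigma=g(R_0\times\Rh)$.

Suppose that $r=0$. Then $(l^2)=v^2\neq0$, so $x\mapsto D_x$ and $y\mapsto l\cdot y$ are isomorphisms between $A\otimes\Q$ and $\Ah\otimes\Q$. We have $\psi(x,y)=D_{cx}+\chi[cx]^-+l\cdot y$ and $z(E\otimes P_y)=\zeta$. We let $\Sigma=\{o\}\times\Ah$.

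In both cases $\psi$ maps $A\times\Ah$ onto the antisymmetric part of $\CH^*(A)$, with countable fibres. Surjectivity gives (2). In (3), the value is constant by the choice of $\Sigma$. The isomorphism class of $gE_b$ determines $\psi(g)$, hence $g$ up to countably many choices, and then $b$ up to countably many choices.
\end{proof}

\section{A special case}\label{special}

\subsection{Sheaves on smooth curves}

Let $C\subset A$ be a smooth connected curve. A \emph{twisted line bundle} on $C$ is an $\cA|_C$-module $Q$ which is locally free of rank $s$ over $\cO_C$. We write $\det Q$ for its determinant over $\cO_C$. By Morita theory, two twisted line bundles on $C$ differ by an ordinary line bundle. Hence $\det Q$ determines $Q$ up to finitely many choices.

As an object of $\Db(A,\alpha)$, the sheaf $Q$ is simple and $v(Q)^2=(C^2)$. So $e(Q)=\frac12(C^2)+1$ is the genus of $C$.

\subsection{The theorem for these sheaves}

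\begin{proposition}\label{curvecase}
Theorem \ref{MainThm} holds for an admissible family $(Q_b)_{b\in B}$ of twisted line bundles on smooth ample curves $C_b\subset A$.
\end{proposition}
\begin{proof}
After shrinking $B$, the $C_b$ form a smooth family of connected curves of some genus $\gamma$, and the $Q_b$ form a vector bundle on its total space. With $m=\dim B$ we have $\delta=\gamma-m$. Write $\cO_A(C_b)=L\otimes P_{y(b)}$ for a fixed symmetric line bundle $L$, and abbreviate $y=y(b)$. The Grothendieck--Riemann--Roch theorem for $i:C_b\to A$ gives
\[s\ch_2(Q_b)=i_*c_1(\det Q_b)-\tfrac s2\,C_b^2 .\]
Therefore $z(i_*c_1(\det Q_b))=s\zeta+sq(y)$.

Take $\nu$ so large that $k=\deg(\det Q_b\otimes H^\nu|_{C_b})$ is at least $2\gamma$. Let $W'$ be the variety of triples $(b,a,Z)$, where $b\in B$, $a\in\Rh$, and $Z$ is a reduced divisor in the base point free linear system
\[\bigl|\det Q_b\otimes(H^\nu\otimes P_a)|_{C_b}\bigr| .\]
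It has dimension $m+1+k-\gamma=k+1-\delta$. On $W'$ we have $z(Z)=s\zeta+sq(y)+y\cdot a$. Since $q(a)=0$, this can be written
\begin{equation}\label{constant}
z(Z)-\tfrac1s\,q(sy+a)=s\zeta .
\end{equation}

We claim that the morphism
\[W'\to A^{(k)}\times\Ah,\qquad(b,a,Z)\mapsto(Z,\,sy(b)+a)\]
has countable fibres. Two distinct curves of our family have at most $2\gamma-2<k$ points in common, so $Z$ determines the curve $C_b$. It thus determines $y(b)$, and the second coordinate then determines $a$. From $Z$ and $a$ we recover $\det Q_b$. This leaves finitely many choices for $Q_b$ and countably many for $b$, as claimed.

The closure of the image therefore has dimension $k+1-\delta$, and \eqref{constant} holds on it. We pull it back along the finite surjection
\[A^k\times A\to A^{(k)}\times\Ah,\qquad (x_1,\dots,x_k,u)\mapsto\bigl([x_1]+\dots+[x_k],\,D^H_u\bigr).\]
By Lemma \ref{translate} we obtain a closed subvariety of $A^{k+1}$ of dimension $k+1-\delta$ on which
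\[z(x_1)+\dots+z(x_k)-\tfrac{(H^2)}{2s}\,z(u)=s\zeta .\]
Proposition \ref{orbit} gives $\delta\geq0$ and $s\zeta\in S_\delta$. Hence $\zeta\in S_\delta$ by Lemma \ref{cone}.
\end{proof}

\section{Proof of the Main Theorem}\label{proof}

We first show that suitable cones do not increase the defect, and then use them to reach the situation of Proposition \ref{curvecase}. For K3 surfaces, degeneracy loci are used in \cite{Vo15,LZ}, and the reduction of twisted bundles to sheaves on curves appears in \cite{CLZZ}.

\subsection{Cones}\label{cones}

Let $(E_b)_{b\in B}$ be an admissible family with $\cH^j(E_b)=0$ for $j>0$. We shrink $B$ so that it is smooth, the cohomology sheaves of the family are flat over $B$, and the spaces $\Ext^i(E_b,E_b)$ form vector bundles on $B$. For $y\in\Ah$ put
\[L_y=\cA\otimes H^{-\nu}\otimes P_y .\]
Here $\nu$ is any integer so large that all the sheaves $\cH^j(E_b)\otimes H^\nu\otimes P_{-y}$ are globally generated and have no higher cohomology. Then
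\[\Hom(L_y,E_b)=H^0(A,\cH^0(E_b)\otimes H^\nu\otimes P_{-y}),\]
and $\Ext^i(L_y,E_b)=0$ for $i>0$. By Serre duality,
\begin{equation}\label{vanishing}
\Hom(E_b,L_y)=\Ext^1(E_b,L_y)=0 .
\end{equation}
We also have $\Ext^i(L_y,L_{y'})=H^i(A,\cA\otimes P_{y'-y})$. These groups vanish unless $y'-y\in\Xi$. In that case $L_y\cong L_{y'}$, and their dimensions are $1,2,1$. Finally $z(L_y)=sq(y)$, which is zero for $y\in\Rh$.

Fix $N\geq1$. Let $a=(a_1,\dots,a_N)$ run through the tuples of smooth points of $\Rh$ which are pairwise distinct modulo $\Xi$, and put
\[G_a=L_{a_1}\oplus\dots\oplus L_{a_N}.\]
Then $z(G_a)=0$ and $\dim\Ext^1(G_a,G_a)=2N$. The triples $w=(b,a,\varphi)$ with $\varphi\in\Hom(G_a,E_b)$ form a vector bundle $V$ over the variety of pairs $(b,a)$. Each $w$ gives a triangle
\begin{equation}\label{triangle}
G_a\xrightarrow{\varphi}E_b\longrightarrow Q_w\xrightarrow{\partial}G_a[1].
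\end{equation}
Over any affine open subset of $V$, the tautological section defines a morphism of families, so the $Q_w$ form a family there.

\begin{proposition}\label{key}
Every dense open subset of $V$ contains a locally closed subvariety $B'$ such that $(Q_w)_{w\in B'}$ is admissible, has the same value as $(E_b)$, and has defect at most that of $(E_b)$.
\end{proposition}
\begin{proof}
Let $h$ be the rank of $V$. The group $\Aut(G_a)\times\Aut(E_b)$ acts on the fibre $\Hom(G_a,E_b)$. The tangent space to the orbit of $\varphi$ is the image of
\[\mu_w:\End(G_a)\oplus\End(E_b)\to\Hom(G_a,E_b),\qquad(g,f)\mapsto f\varphi-\varphi g .\]
We shrink the given open set so that it is affine and $\mu_w$ has constant rank $\varrho$ on it. Clearly $z(Q_w)=z(E_b)$. We show that $e$ increases by at most $N+h-\varrho$, and that the number of moduli increases by this amount.

\smallskip
\emph{Step 1: the bound on $e(Q_w)$.} We drop the indices. Applying $\Hom(-,Q)$ to \eqref{triangle} gives
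\[\Hom(E,Q)\xrightarrow{u_0}\Hom(G,Q)\to\Ext^1(Q,Q)\to\Ext^1(E,Q)\xrightarrow{u_1}\Ext^1(G,Q).\]
Consider first the exact sequence
\[\Hom(G,E)\to\Hom(G,Q)\to\Ext^1(G,G).\]
Its first map kills the elements $\varphi g$, and sends the elements $f\varphi$ into the image of $u_0$. Hence
\[\dim\coker u_0\leq(h-\varrho)+2N.\]
By Serre duality, $\ker u_1$ is dual to the cokernel of $\varphi_*:\Ext^1(Q,G)\to\Ext^1(Q,E)$. Consider now the exact sequence
\[\Hom(G,E)\xrightarrow{\partial^*}\Ext^1(Q,E)\to\Ext^1(E,E).\]
Its first map kills the elements $f\varphi$, and sends the elements $\varphi g$ into the image of $\varphi_*$. Hence
\[\dim\ker u_1\leq(h-\varrho)+2e(E).\]
Adding the two estimates we find
\begin{equation}\label{ebound}
e(Q_w)\leq e(E_b)+N+h-\varrho .
\end{equation}

\smallskip
\emph{Step 2: the cone determines the triangle.} By \eqref{vanishing}, composition with $\partial$ is an isomorphism
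\[\Hom(G_a,L_y)\xrightarrow{\ \sim\ }\Ext^1(Q_w,L_y)\qquad\text{for all }y\in\Ah .\]
So $Q_w$ determines the set $\{a_1,\dots,a_N\}$ modulo $\Xi$. It thus determines $G_a$ up to isomorphism, and $a$ up to finitely many choices. Moreover, each $\Ext^1(Q_w,L_{a_j})$ is a line, spanned by the $j$-th component of $\partial$. Hence $Q_w$ determines $\partial$ up to an automorphism of $G_a$.

It follows that an isomorphism $Q_w\cong Q_{w'}$ extends to an isomorphism of the triangles \eqref{triangle}. In particular $E_b\cong E_{b'}$, which for given $w$ leaves countably many choices for $b'$. Once $(b',a')$ is fixed, $\varphi'$ lies in a single orbit of $\Aut(G_{a'})\times\Aut(E_{b'})$. So the set of $w'$ with $Q_{w'}\cong Q_w$ is a countable union of orbits.

\smallskip
\emph{Step 3: a slice.} On our open set, the tangent spaces to the orbits form a subbundle of rank $\varrho$ of the tangent bundle. Choose a smooth locally closed subvariety $B'$ of codimension $\varrho$ which is transverse to this subbundle at one point, and shrink it until it is transverse everywhere. Then $B'$ meets each orbit in a finite set. By Step 2 the family $(Q_w)_{w\in B'}$ is admissible. As
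\[\dim B'=\dim B+N+h-\varrho,\]
the assertion on the defect follows from \eqref{ebound}.
\end{proof}

\subsection{Reduction to bundles}

\begin{lemma}\label{bundles}
Given an admissible family of rank $r$, value $\zeta$ and defect $\delta$, there are a sign $\epsilon$ and an admissible family of non-zero bundles of rank $\equiv\epsilon r\pmod s$, value $\epsilon\zeta$ and defect at most $\delta$.
\end{lemma}
\begin{proof}
After a shift, the $E_b$ have cohomology in degrees $[-t,0]$ for some $t\geq0$. We use the construction of \S\ref{cones}. Fix $b$. By global generation, for any $y$ and any proper submodule of $\cH^0(E_b)$, there is a map $L_y\to E_b$ whose image in $\cH^0(E_b)$ is not contained in that submodule. Since $\cH^0(E_b)$ is noetherian, for all large $N$ some $\varphi:G_a\to E_b$ is surjective on $\cH^0$. This is an open condition on $V$, and we apply Proposition \ref{key} to the open set which it defines.

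If $t\geq1$, the objects $Q_w[-1]$ have cohomology in degrees $[-t+1,0]$. If $t=0$, they are the sheaves $\ker\varphi$. After $t$ steps we therefore have a family of sheaves. After two more we have a family of second syzygies, which are locally free because $A$ is a smooth surface. They are non-zero if the last $N$ is large. Each step changes the sign of the value and replaces the rank $r$ by $Ns-r$.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem \ref{MainThm}]
By Lemmas \ref{bundles} and \ref{cone}, we may assume that the family consists of bundles $E_b$ of rank $r>0$.

\smallskip
\emph{Suppose first that $r=Ns$.} We use \S\ref{cones} with this $N$, so that $G_a$ and $E_b$ have the same rank. We take $\nu$ so large that $\ch_1(E_b)-\ch_1(G_a)$ is ample. By Morita equivalence, the vector bundle $\mathcal{H}om_{\cA}(G_a,E_b)$ is \'etale locally the bundle of $r\times r$ matrices. It is globally generated, so a general section $\varphi$ is transverse to the stratification by rank. Matrices of corank at least two have codimension four. Hence $\varphi$ is an isomorphism outside a smooth curve $C$, along which its determinant vanishes simply and its corank is one. The class of $C$ is $\ch_1(E_b)-\ch_1(G_a)$, so $C$ is ample.

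Thus, on a dense open subset of $V$, the cone $Q_w=\coker\varphi$ is a twisted line bundle on a smooth ample curve. Proposition \ref{key} gives an admissible family of such sheaves, with value $\zeta$ and defect $\delta'\leq\delta$. By Proposition \ref{curvecase} we have $\delta'\geq0$ and $\zeta\in S_{\delta'}\subset S_\delta$. For $\alpha=0$ the proof is now complete.

\smallskip
\emph{Suppose now that Assumption \ref{assumption} holds.} Let $v_0\in\Num(A,\alpha)$ be primitive, of square $0$ or $2$ and of rank $r_0\neq0$. By Theorem \ref{moduli}(1) it is the Mukai vector of an object $F$ with $e(F)=1$ or $e(F)=2$, respectively. In the first case we twist $F$ by some $P_y$ to make $\ch_1(F)$ symmetric and apply Lemma \ref{action}(1). In the second case we apply Lemma \ref{action}(2) and (3). Either way we obtain an admissible family of rank $r_0$ and defect $0$.

Lemma \ref{bundles} turns it into an admissible family of bundles of rank $\equiv\pm r_0\pmod s$ and defect at most $0$. The value $\zeta_0$ of this auxiliary family is zero. Indeed, the sum of $s$ copies of it, in the sense of Lemma \ref{sum}, has rank divisible by $s$ and defect at most $0$, so $s\zeta_0\in S_0$ by the first case.

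By assumption, $r$ is an integral combination of such ranks $r_0$. Since $\Z/s$ is finite, we can add finitely many auxiliary families to $(E_b)$, again by Lemma \ref{sum}, so that the rank becomes divisible by $s$. This preserves the value and does not increase the defect. The first case then applies.
\end{proof}

\begin{remark}\label{limits}
Assumption \ref{assumption} was used only to find families of defect zero with prescribed rank modulo $s$. We do not know whether they exist on every twisted abelian surface of Picard number one or two.
\end{remark}

\section{Consequences}\label{consequences}

In \S\S\ref{chern} and \ref{fibres} we suppose that $(A,\alpha)$ satisfies Assumption \ref{assumption}. This includes every untwisted abelian surface.

\subsection{Chern classes}\label{chern}

\begin{theorem}\label{ThmChern}
The three assertions of Theorem \ref{IntroChern} hold for every $E\in\Db(A,\alpha)$.
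\end{theorem}
\begin{proof}
Apply Theorem \ref{MainThm} to $E$ itself, and to the families obtained from $E$ by Lemma \ref{action}(1) and (3).
\end{proof}

The conjecture of \cite{MPP} is stated for $c_2$ and with integral coefficients, as follows.

\begin{corollary}
Let $F$ be a simple vector bundle on $A$ with symmetric $c_1(F)$, and let $d=v(F)^2/2$. There are points $x_1,\dots,x_d\in A$ and an integer $m$ such that
\[c_2(F)+\iota_*c_2(F)=\sum_{i=1}^d\bigl([x_i]+[-x_i]\bigr)+2m[o]\]
in the integral Chow group of $A$.
\end{corollary}
\begin{proof}
We have $e(F)=d+1$ and $z(c_2(F))=-z(F)\in S_d$. So the relation holds with rational coefficients, for suitable $x_i$ and $m=\deg c_2(F)-d$. The difference of the two sides is a torsion cycle whose sum in $A$ is zero. It vanishes by Roitman's theorem \cite{Ro}.
\end{proof}

\subsection{Orbits in Albanese fibres}\label{fibres}

Let $K\subset M$ be as in Theorem \ref{moduli}(2), with $\dim K=2n$. The determinant, and the sum in $A$ of the second Chern class, define morphisms from $K$ to abelian varieties. They are constant because $K$ is simply connected. So the antisymmetric part of $\ch(E)$ is constant on $K$. By Lemma \ref{action}(2) we may choose the fibre $K$ so that it vanishes, and we do so. All fibres are isomorphic, so nothing is lost.

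\begin{lemma}\label{points}
Two points $E,E'\in K$ are rationally equivalent in $K$ if and only if $z(E)=z(E')$.
\end{lemma}
\begin{proof}
The map $E\mapsto z(E)$ is induced by a correspondence, obtained from a quasi-universal family. This gives one implication. Conversely, if $z(E)=z(E')$, then $\ch(E)=\ch(E')$, so $[E]=[E']$ in $\CH_0(M)$ by Theorem \ref{quoted}(1). Pulling back to $K\times A\times\Ah$ and projecting to $K$, we get
\[\sum_{g\in G_K}[gE]=\sum_{g\in G_K}[gE']\quad\text{in }\CH_0(K).\]
The group $G_K$ acts symplectically on $K$, because the connected group $A\times\Ah$ preserves the symplectic form of $M$, which restricts to that of $K$. We conclude by Theorem \ref{quoted}(2).
\end{proof}

\begin{theorem}\label{ThmOrbits}
Let $0\leq i\leq n$.
\begin{enumerate}
\item We have $z(K)=S_n$.
\item A point $E\in K$ satisfies $\dim O_E\geq n-i$ if and only if $z(E)\in S_i$.
\item Let $K^\circ\subset K$ be a dense open subset. There is a closed subvariety $Z\subset K$ of dimension $n+i$ which meets $K^\circ$ and is a union of constant cycle subvarieties of dimension at least $n-i$.
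\end{enumerate}
In particular, \eqref{Voisin} holds for every projective hyper-K\"ahler variety birational to $K$.
\end{theorem}
\begin{proof}
Let $W\subset K$ be a constant cycle subvariety of dimension $m$. Over some variety \'etale over $W$ there is a universal family. It is admissible by Lemma \ref{points}, with defect $n+2-m$. Lemma \ref{action}(3) and Theorem \ref{MainThm} show that its value lies in $S_{n-m}$. This proves that $z(K)\subset S_n$, and the ``only if'' part of (2).

For the rest we use an incidence correspondence, as in \cite{OG,SYZ}. The set
\[\{(E,x_1,\dots,x_n)\in K\times A^n\mid z(E)=z(x_1)+\dots+z(x_n)\}\]
is a countable union of closed subsets, and we have just seen that it maps onto $K$. So it contains a closed subvariety $\Gamma$ of dimension $2n$ such that $p_1:\Gamma\to K$ is surjective. By Lemma \ref{points}, $p_1$ maps each fibre of $p_2:\Gamma\to A^n$ into an orbit. If the general fibre of $p_2$ had positive dimension, then so would the orbit of a general point of $K$, contradicting Theorem \ref{upper}. Hence $p_2$ is generically finite, and therefore surjective. This proves (1).

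Choose a dense open subset $U\subset A^n$ such that $p_1$ and $p_2$ are quasi-finite on $p_2^{-1}(U)$, and such that $p_1(p_2^{-1}(U))\subset K^\circ$. As torsion points are dense in $A$, there are torsion translates $R_1,\dots,R_{n-i}$ of $R_0$ such that
\[Y=A^i\times R_1\times\dots\times R_{n-i}\]
meets $U$. The map $z$ vanishes on each $R_j$. Let $\Gamma'$ be a component of $p_2^{-1}(Y)$ which dominates $Y$. It has dimension $n+i$, and $p_1$ is generically finite on it. Let $\widetilde Z$ be its image in $K\times A^i$, and let $Z$ be its image in $K$. Both have dimension $n+i$, and $Z$ meets $K^\circ$.

The projection $\widetilde Z\to A^i$ is surjective, so every component of every fibre has dimension at least $n-i$. The fibre over $(x_1,\dots,x_i)$ is a subset of $K$ on which $z$ equals $z(x_1)+\dots+z(x_i)$. By Lemma \ref{points} it lies in the orbit of any $E\in K$ with this value of $z$. This proves (3) and the ``if'' part of (2).

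Finally, let $X$ be birational to $K$, and let $K^\circ$ be a common dense open subset. The induced isomorphism $\CH_0(K)\cong\CH_0(X)$ respects the classes of the points of $K^\circ$. So the points of $Z\cap K^\circ$ have orbits of dimension at least $n-i$ in $X$. Together with Theorem \ref{upper}, this is \eqref{Voisin} for $j=n-i$.
\end{proof}

This proves Theorem \ref{IntroOrbits}. By (2) and Theorem \ref{upper}, a very general $E\in K$ has $z(E)\notin S_{n-1}$. So the bound of Theorem \ref{IntroChern}(3) is attained.

The $i$-th step of \emph{Voisin's filtration} on $\CH_0(K)$ is spanned by the points with $\dim O_E\geq n-i$. The $i$-th step of the \emph{Shen--Yin--Zhao filtration} is spanned by the points with $z(E)\in S_i$.

\begin{corollary}
These two filtrations coincide. Moreover, there is an isomorphism of filtered vector spaces
\[\CH_0(K)\cong\CH_0(K_n(A))\]
which sends $[E]$ to $[E']$ whenever $z(E)=z(E')$.
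\end{corollary}
\begin{proof}
The first assertion is Theorem \ref{ThmOrbits}(2). The variety $K'=K_n(A)$ is the Albanese fibre for $\alpha=0$ and $v=(1,0,-n-1)$, so $z(K)=S_n=z(K')$. As above, there is a closed subvariety $\Gamma\subset K\times K'$, generically finite of some degree $d>0$ over $K$, on which $z(E)=z(E')$. For each $E$, the class $\Gamma_*[E]$ has degree $d$ and is supported on the fibre of $\Gamma$ over $E$. By Lemma \ref{points}, $\frac1d\Gamma_*$ has the stated effect on points. Exchanging $K$ and $K'$ gives its inverse, and both maps respect the filtrations.
\end{proof}

\subsection{Varieties of Kummer type}\label{picard}

To a projective hyper-K\"ahler variety $X$ of generalized Kummer type one attaches its algebraic Markman--Mukai lattice, which has signature $(2,\rho(X)-1)$. If this lattice contains a non-zero isotropic vector, then $X$ is birational to a variety $K$ as in Theorem \ref{moduli}(2), for some twisted abelian surface $(A,\alpha)$. For this consequence of the Torelli theorem see \cite[\S1.2]{CLZ} and the references given there.

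\begin{proof}[Proof of Theorem \ref{IntroPicard}]
If $\rho(X)\geq4$, the lattice is indefinite of rank at least $5$, so it has an isotropic vector by Meyer's theorem. Hence $X$ is birational to some $K$, and $\rho(A)=\rho(X)-1\geq3$. Assumption \ref{assumption} holds by Lemma \ref{generation}, and Theorem \ref{ThmOrbits} applies.
\end{proof}

\appendix

\section{Generators of the Mukai lattice}\label{lattices}

\begin{applemma}\label{generation}
If $\alpha=0$ or $\rho(A)\geq3$, then $\Lambda=\Num(A,\alpha)$ is generated by its vectors of square $0$ and $2$.
\end{applemma}
\begin{proof}
Put $f(x)=x^2/2$. An even lattice over $\Z$ or $\Z_p$ which contains a hyperbolic plane, with standard basis $e_1,e_2$, is generated by isotropic vectors: take $e_1$, $e_2$ and the vectors $x+e_1-f(x)e_2$ for $x$ orthogonal to the plane. This settles the case $\alpha=0$.

Let $\rho(A)\geq3$. Then $\Lambda$ has rank at least $5$ and is primitive in a unimodular lattice of rank $8$. Its discriminant group is therefore generated by three elements. So for every prime $p$ we can write $\Lambda_p=\Lambda\otimes\Z_p=\Lambda'\perp\Lambda''$, with $\Lambda'$ even unimodular of rank $2$. On $\Lambda'$ the form $f$ is either hyperbolic, or the norm form of the unramified quadratic extension of $\Z_p$. In both cases it represents every unit.

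We claim that $\Lambda_p$ is generated by vectors with $f\in\{0,1\}$. We may assume that $\Lambda_p$ contains no hyperbolic plane, so that $f|_{\Lambda'}$ is the norm form. Then $f(\Lambda'')\subset p\Z_p$. Otherwise there would be $x'\in\Lambda'$ and $x''\in\Lambda''$ such that $f(x')=-f(x'')$ is a unit. The isotropic vector $x'+x''$ would pair to a unit with some vector of $\Lambda'$, and would thus lie in a hyperbolic plane. Now the elements of norm one generate $\Lambda'$, because they include $1$ and a primitive $(p+1)$-th root of unity. For every $x''\in\Lambda''$ the number $1-f(x'')$ is a unit, so $f(x'+x'')=1$ for some $x'\in\Lambda'$. This proves the claim.

It remains to approximate these generators. By Meyer's theorem the projective quadric $f=0$ has a rational point, so its rational points are dense in its $p$-adic points. Hence every isotropic vector of $\Lambda_p$ is a limit of $\Z_p$-multiples of isotropic vectors of $\Lambda$. The equation $f=1$ is solvable in every $\Lambda_p$, and $f$ is indefinite of rank at least $4$. By strong approximation \cite[Chapter 9, Theorem 1.5]{Ca}, its solutions in $\Lambda$ are dense among its solutions in $\Lambda_p$. So the subgroup generated by the vectors of square $0$ and $2$ is dense in $\Lambda_p$ for every $p$, and it equals $\Lambda$.
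\end{proof}

\end{document}
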